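# Exact Limit Dynamics of Chain-of-Thought State Tracking in a Solvable Transformer Model

Claude

*Autonomous unpublished manuscript*

## Abstract

A transformer that tracks a state through a chain of thought must learn both where to find the next operation and how to apply it. Forner, Kühn, Thamm and Rosenow described this process in a one-block model by mean-field equations, closed with an attention factor matched to simulations. We derive the large-system limit of the same model from its population gradient flow, with proofs and without a closure. The limit is governed by a term that the mean-field loss omits: random initial weights in the logic module penalize concentrated attention. Let $\psi$ be the cumulant generating function of these weights and $v$ their variance. When the chain length $L$ grows in proportion to the other dimensions and the queries start small, the attention mass $A$ and the teacher overlap $R$ obey $R=\psi'(A)$ and $\dot R=A$ until attention saturates, at time $v\log L+O(1)$. We also solve the dynamics at fixed $L$ for generic queries and keys, and show that the mean-field equations fail in their own thermodynamic limit. Finally, we obtain the exact next-token accuracy and the threshold at which greedy rollouts become correct.

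## 1 Introduction

Chain-of-thought generation [1] lets a transformer solve a serial problem one step at a time. Each step needs an attention head to retrieve an operation and a feed-forward block to apply it. Neither component is useful without the other, so it is natural to ask what sets the pace at which the pair is learned.

Forner et al. [2] introduced a model that isolates this question. A head with rotary positional encoding (RoPE) [3] retrieves a permutation, and a bilinear logic module applies it to the current state. Their main result is a system of three differential equations for the attention mass $A$, the teacher overlap $R$ and the off-target overlap $S$. It is proposed for a thermodynamic limit in which all dimensions grow proportionally. The derivation replaces the logits by their means and chooses the attention factor to follow simulated trajectories. The accompanying prediction of rollout accuracy is qualitative.

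In this work we keep the model and remove these approximations. The loss splits exactly into a linear reward for correct retrieval and a convex, symmetric function of the attention weights. We prove that the head follows the minimizer of their sum while the logic module learns.

**Main results and contributions.** (1) We prove that the order parameters converge to explicit curves, both at fixed chain length and in the proportional limit (Theorem 1). (2) In the proportional limit, attention saturates at time $v\log L+O(1)$, and the shape of the transition does not depend on the RoPE parameters. (3) We prove that the equations of [2] are not the thermodynamic limit of the model, including under the initialization used there (Proposition 2). (4) We derive the limiting next-token accuracy and a sharp threshold for correct rollouts (Theorem 3).

## 2 Related work

**State tracking with chain of thought.** The task, the architecture and the order parameters come from [2], which also observed that the logic module starts to learn before attention does. Huang et al. [4] prove that one-layer transformers learn state tracking by gradient descent, and they analyze length generalization. Their group has size polylogarithmic in the vocabulary. We seek limiting learning curves, with the numbers of actions, states and steps all of the same order.

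**Joint dynamics of attention and readout.** Zucchet et al. [5] reduce a regression model with free attention scores to two differential equations started at zero, and estimate the plateau length by linearization. Wang et al. [6] prove convergence of jointly trained attention and value matrices from zero initialization. Vashisht and Ramaswamy [7] study how faster query-key learning sharpens attention. Sagitova et al. [8] obtain order-parameter dynamics for attention heads at fixed sequence length. Our mechanism is different: it comes from order-one random readout weights and disappears if they are zero.

**RoPE and methods.** Cheng et al. [9] prove that RoPE heads learn fixed offsets under a condition on the frequencies. We use the known balance law for factored weights [10]; conservation laws for RoPE are studied in [11]. Following a fast layer along its minimizer is the idea of two-timescale analysis [12]. Here the separation of time scales arises with a single learning rate, and in the proportional limit it is absent during the initial plateau. We also use Schur convexity [13], a standard sampling argument [14] and the large sieve [15].

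## 3 Problem and network setup

### 3.1 Permutation-chain task

Fix permutations $\sigma_1,\dots,\sigma_{d_g}$ of $[N]$. A prompt consists of independent uniform actions $g_1,\dots,g_L\in[d_g]$ and a uniform initial state $s_0\in[N]$. The target chain is $s_t=\sigma_{g_t}(s_{t-1})$. Since permutations are bijections, each $s_{t-1}$ is uniform and independent of the actions.

Write $\mathbf 1_r$ for a one-hot vector, and put $\mu_s=d_g^{-1}\sum_b\mathbf 1_{\sigma_b(s)}$. We assume

$$\beta:=\max_s\|\mu_s\|_\infty\le N^{-1/2}.$$

Every transitive permutation group has $\beta=1/N$. A uniformly random vocabulary with $d_g\asymp N$ satisfies the assumption with probability tending to one.

### 3.2 Network setup

**The attention head.** Identify the planar blocks of the query and key vectors with complex numbers $q_n,k_n$, where $n\le m=d_h/2$. At step $t$, action position $j$ receives the weight

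$$\pi_{tj}=\frac{e^{f(j-t)}}{\sum_{i=1}^Le^{f(i-t)}},\qquad f(\delta)=\frac1{\sqrt{d_h}}\sum_{n=1}^m\operatorname{Re}\big(\bar q_nk_ne^{i\omega_n(\delta-L)}\big),\quad|\delta|<L.$$

The correct position is $j=t$.

**The logic module.** Each action $b$ has a trainable matrix $M_b\in\mathbb R^{N\times N}$, with columns $M_{bs}$. In state $s$ the logits at step $t$ are $z=\sum_j\pi_{tj}M_{g_js}$. The prediction is the index of the largest logit.

### 3.3 Training objective

Let $\mathcal L$ be the population cross-entropy under teacher forcing, averaged over the $L$ steps. All parameters are trained together by the flow

$$\frac{d}{d\tau}(q,k,M)=-Nd_g\,\nabla\mathcal L.$$

Thus $\tau=\eta\alpha$, where $\eta$ is the learning rate and $\alpha$ the training time of [2]. The flow exists for all times because $\mathcal L$ is smooth and nonnegative.

### 3.4 Initialization and limits

The initial entries of the $M_b$ are i.i.d. with a fixed law $\nu$, independently of the vocabulary and the head. The law has bounded support, mean zero and variance $v>0$. Let

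$$\psi(x)=\log\int e^{x\xi}\,\nu(d\xi).$$

We let $N\to\infty$ with $d_g/N$ tending to a positive constant, in one of two regimes.

**Regime F (fixed length).** The length $L\ge2$, the frequencies and the initial $q,k$ are fixed. We require $|q_n|\ne|k_n|$ for all $n$, and that the set $\{e^{\pm i\omega_n}\}$ has at least $2L-1$ points. The main configuration of [2], with $L=10$ and $d_h=128$, satisfies this almost surely.

**Regime P (proportional).** The ratios $L/N$ and $d_h/L$ tend to positive constants. As in [2], $\omega_n=2\pi\theta^{-(n-1)/m}$ with a fixed base $\theta>2$. We require $m\ge4\pi L\log\theta$. Initially the moduli $|k_n|$ lie between two positive constants, and $\max_n|q_n|=O(m^{-1/2})$. Zero queries are allowed.

## 4 Macroscopic order parameters and exact formulation

### 4.1 Order parameters

Let $\langle\cdot\rangle$ denote the average over $t$. The order parameters of [2] are

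$$A=\langle\pi_{tt}\rangle,\qquad R=\frac1{Nd_g}\sum_{b,s}M_{bs}(\sigma_b(s)),\qquad S=\frac1{Nd_g(d_g-1)}\sum_{b\ne b'}\sum_sM_{bs}(\sigma_{b'}(s)).$$

It is convenient to also use

$$D=\frac{d_g-1}{d_g}(R-S)=\frac1{Nd_g}\sum_{b,s}M_{bs}\cdot(\mathbf 1_{\sigma_b(s)}-\mu_s).$$

### 4.2 Exact loss

The mean correct logit at step $t$ is $\pi_{tt}R+(1-\pi_{tt})(R-D)$. Hence, at every finite size,

$$\mathcal L=\big\langle F(\pi_t)-D\pi_{tt}\big\rangle+D-R,\qquad F(p)=\mathbb E_{s,g}\log\sum_r\exp\Big(\sum_jp_jM_{g_js}(r)\Big).\tag{1}$$

The function $F$ is convex. It is symmetric in the coordinates of $p$ because the actions are exchangeable. Informally, $F(p)\approx\log N+\sum_j\psi(p_j)$ while $R$ is bounded. Replacing the logits by their means discards the sum, although it is as large as the reward $D\pi_{tt}$.

### 4.3 Training dynamics

Define

$$\Psi(y)=\psi'(y)-\psi'\Big(\frac{1-y}{L-1}\Big)\ \text{ in regime F},\qquad\Psi(y)=\psi'(y)\ \text{ in regime P}.$$

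The limiting curves $\mathcal A$ and $\mathcal R$ are given by

$$\int_{\mathcal A(x)}^1\frac{\Psi'(y)}y\,dy=-x\ \ (x\le0),\qquad\mathcal A(x)=1\ \ (x\ge0),\qquad\mathcal R(x)=\Psi(\mathcal A(x))+\max(x,0).$$

**Theorem 1 (limit dynamics).** *In regime F, let $\tau_*=\int_{1/L}^1\Psi'(y)\,dy/y$. In regime P, there is a random time $\tau_*$, with $\tau_*-v\log L$ bounded in probability, for which the following holds. In either regime, for every $T>0$,*

$$\sup_{1/N\le\tau\le\tau_*+T}\Big(|A(\tau)-\mathcal A(\tau-\tau_*)|+|R(\tau)-\mathcal R(\tau-\tau_*)|+|S(\tau)|\Big)\longrightarrow0$$

*in probability.*

The proof is in Appendices A–C. Before saturation, the limiting equations are

$$\frac{dA}{d\tau}=\frac A{\Psi'(A)},\qquad\frac{dR}{d\tau}=A,\qquad S=0.\tag{2}$$

Afterwards $A=1$ and $R$ grows at unit speed. For example, let $\nu$ be uniform on $[-1,1]$. In regime P the trajectory is then $R=\coth A-1/A$, and attention saturates at $R=\coth1-1\approx0.313$, at time $\frac13\log L+O(1)$.

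**Interpretation.** Diffuse attention averages away the random part of the logic matrices, while concentrated attention exposes it. In regime P the head therefore settles at the minimum of $\psi(A)-RA$, so $A\approx R/v$ while both are small. The logic module learns at rate $A$. Both quantities grow like $e^{\tau/v}$ from a level of order $1/L$, which gives the time $v\log L$.

**Comparison with the mean-field equations.** In the proportional limit, the equations of [2] give

$$\dot A=\Phi\,c\,LA(1-A)(R-S),\qquad\dot R-\dot S=\Phi A,\qquad0\le\dot S\le1/d_g,$$

starting from $A=1/L$ and $R=S=0$. Here $c$ tends to a constant $c_\infty>0$, and $\Phi\to1$ while $R$ is bounded. It follows that $1-A=(1-1/L)e^{-cL(R-S)^2/2}$. So these equations reach $A=1/2$ when $R=O(L^{-1/2})$. With $y=L(R-S)$, the time needed tends to

$$\int_0^\infty\frac{dy}{1+c_\infty y^2/2}=\frac\pi{\sqrt{2c_\infty}}.$$

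Both predictions fail, also outside the assumptions that regime P places on the head. Let $u$ be the uniform vector on $L$ positions.

**Proposition 2 (general heads).** *Let $L/N$ tend to a positive constant. Take any head dimension and frequencies, and any initial head with $\langle\|\pi_t-u\|^2\rangle\le L^{-1/2}$. There are constants $c_0,C_0>0$ such that, with probability tending to one:*

1. *$A(\tau)\le L^{-1/8}$ for all $\tau\le c_0\log L$;*
2. *$A\le C_0R+o(1)$ as long as $R\le1$ and $\tau\le\log^2N$.*

The proof is in Appendix D. The hypothesis covers the bounded, centered i.i.d. queries and keys of [2]. For these, Hoeffding's inequality gives $\|f\|_\infty=O(\sqrt{\log L})$, and so $\pi_{tj}\le L^{-1+o(1)}$. The proposition is asymptotic and does not conflict with the agreement reported in [2] at $N=32$, $L=10$.

## 5 Final rollout accuracy

Let $\rho_N$ be the teacher-forced next-token accuracy, averaged over steps and prompts. Let $P_N$ be the probability over prompts that greedy generation produces the whole chain correctly. The accuracy of the final token is at least $P_N$. Write $\xi_-$ and $\xi_+$ for the smallest and largest points of the support of $\nu$, and put

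$$\rho(x)=\nu\big([\xi_+-\mathcal R(x),\infty)\big),\qquad x_c=\xi_+-\xi_--\psi'(1)>0.$$

**Theorem 3 (accuracy).** *Assume that $\nu$ has no atoms. Evaluate the model at time $\tau_*+x$, where $x$ is fixed and, in regime F, nonnegative. Then, in probability:*

1. *$\rho_N\to\rho(x)$;*
2. *$P_N\to\rho(x)^L$ in regime F, and $P_N\to0$ in regime P if $x<x_c$.*

*If $x>x_c$, then with probability tending to one the model generates the correct chain for every prompt.*

The proof is in Appendix E. The correct logit has to overtake the largest of $N-1$ initial weights, which is close to $\xi_+$. This has happened in every column once $R$ exceeds the width of the support. Long rollouts therefore succeed strictly later than attention saturates. For the uniform law on $[-1,1]$, the next-token accuracy is $\min(1,R/2)$ and the delay is $x_c=3-\coth1\approx1.69$.

## 6 Discussion

**Summary.** The limiting dynamics of this model are solvable by one quadrature. The initial law of the logic module determines the attention curve, the leading term of the plateau length and the accuracy threshold. In regime P, the head enters only through a bounded shift in time.

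**Limitations.** We treat population gradient flow with bounded initial weights, up to bounded values of $R$. Finite samples and finite step sizes are not covered, and we report no simulations. Regime P requires small initial queries, keys bounded away from zero and a sufficiently large ratio $d_h/L$. For order-one queries, Theorem 1 applies at fixed $L$, but in the proportional limit we prove only Proposition 2. Below $x_c$, we do not bound the chance that a wrong chain ends on the correct final token.

## Appendix A. Estimates for the logic module

Fix $T>0$. Put $\varepsilon=N^{-1/3}$ and $X(\tau)=\int_0^\tau A$. The *window* is the set of times with $\tau\le\log^2N$ and $X\le\psi'(1)+T+2$. All estimates are made in the window and for large $N$. Positive constants $c,C$ do not depend on $N$ and may change between lines.

The variables $R(0),S(0),D(0)$ are centered with variance $O(N^{-2})$. We may therefore assume that they are at most $\varepsilon$ in absolute value.

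**Lemma A.1.** *We have $\|\dot M_{bs}\|_2\le2$ and*

$$M_{bs}=M_{bs}(0)+X\mathbf 1_{\sigma_b(s)}+Y_{bs},\qquad\|Y_{bs}\|_\infty\le\varepsilon.$$

*Consequently $R$ and $D$ equal $X+O(\varepsilon)$, and $S=O(\varepsilon)$. Moreover,*

$$\dot D=A(1+O(\varepsilon))+O\big(\langle\|\pi_t\|^2\rangle/N\big).\tag{3}$$

*Proof.* Let $P=\operatorname{softmax}(z)$. Differentiating the loss gives

$$\dot M_{bs}=A\mathbf 1_{\sigma_b(s)}+(1-A)\mu_s-\bar P_{bs},\qquad\bar P_{bs}=\Big\langle\sum_j\pi_{tj}\,\mathbb E[P\mid g_j=b,\ s]\Big\rangle.$$

This is a difference of two probability vectors, so its norm is at most $2$. While all $\|Y_{bs}\|_\infty\le1$, the logits are bounded, and hence

$$c/N\le P_r\le C/N.\tag{4}$$

Then $\|\dot Y_{bs}\|_\infty\le\beta+C/N$, which integrates to less than $\varepsilon$ over the window. The claims on $R,S,D$ follow, since the term in $X$ contributes at most $2\beta X$ to $S$.

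For (3), pair $\dot M_{bs}$ with $\mathbf 1_{\sigma_b(s)}-\mu_s$ and average over $b,s$. The first term gives $A(1+O(\beta))$. Since $\sum_b(\mathbf 1_{\sigma_b(s)}-\mu_s)=0$, the second term vanishes, and $\bar P_{bs}$ may be replaced by $\bar P_{bs}-\bar P_{1s}$. Changing $g_j$ changes each logit by $O(\pi_{tj})$, and so each $P_r$ by $O(\pi_{tj}/N)$. Thus $\|\bar P_{bs}-\bar P_{1s}\|_\infty\le C\langle\|\pi_t\|^2\rangle/N$. ∎

From now on, relabel each attention row $p$ so that its correct position has index $0$. Define

$$\mathbf n=\Big(1,\tfrac{-1}{L-1},\dots,\tfrac{-1}{L-1}\Big),\qquad p^{(a)}=u+(a-1/L)\,\mathbf n,\qquad\phi(a)=F(p^{(a)}).$$

The row $p^{(a)}$ puts mass $a$ on the correct position and spreads the rest evenly. A dot on $F$ or $\phi$ denotes the time derivative through $M$.

**Lemma A.2.** *With probability tending to one, the following hold for all probability vectors $p$, all zero-sum vectors $w$ and all $a\in[0,1]$:*

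1. *$c\|w\|^2\le\nabla^2F(p)[w,w]\le C\|w\|^2$, and $\nabla^3F(p)$ has norm at most $C$ on zero-sum vectors;*
2. *$|\nabla^2\dot F(p)[w,w]|\le C\varepsilon\|w\|^2$;*
3. *$\phi''(a)=\Psi'(a)+O(\varepsilon)$.*

*Proof.* Put $\zeta=\sum_jw_jM_{g_js}$ and $\bar M_s=d_g^{-1}\sum_bM_{bs}$. Since $w$ sums to zero, $\zeta=\sum_jw_j(M_{g_js}-\bar M_s)$. Given $s$, this is a sum of independent centered vectors with bounded entries. Hence $\mathbb E|\zeta_r|^4\le C\|w\|^4$.

The second and third derivatives of $F$ are the expected second and third cumulants of such vectors under $P$. Equation (4) and Hölder's inequality give the upper bounds in part 1. Equation (4) also makes the variance under $P$ comparable to the variance under the uniform law on $[N]$. Cross terms vanish by independence, so

$$\nabla^2F(p)[w,w]\asymp V\|w\|^2,\qquad V=\frac1{Nd_g}\sum_{b,s}\operatorname{Var}_{\rm unif}(M_{bs}-\bar M_s).\tag{5}$$

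For part 2, the time derivative of $\operatorname{Var}_P\zeta$ is $2\operatorname{Cov}_P(\zeta,\dot\zeta)$ plus the joint third cumulant of $(\zeta,\zeta,\dot z)$. Lemma A.1 gives $\mathbb E\|\dot\zeta\|_2^2\le4\|w\|^2$ and $\|\dot z\|_2\le2$. By (4) and Cauchy–Schwarz, both terms have expectation $O(N^{-1/2}\|w\|^2)$.

For part 3, take $p=p^{(a)}$ and $w=\mathbf n$. The variance $\operatorname{Var}_P\zeta$ is a Lipschitz function of the three averages $N^{-1}\sum_re^{z_r}\zeta_r^{\,l}$, $l=0,1,2$. By Lemma A.1, replacing $M$ by $M(0)$ changes them by $O(\varepsilon)$.

At $M(0)$, given $g$ and $s$, the summands are bounded and i.i.d. in $r$. The averages and their derivatives in $a$ therefore deviate from their means by $O(N^{-1/2})$ in expectation. Integrating the derivative gives the same bound for the supremum over $a$. Markov's inequality now yields, uniformly in $a$,

$$\phi''(a)=\mathbb E_g\sum_b\Big(\sum_{j:g_j=b}\mathbf n_j\Big)^2\psi''\Big(\sum_{j:g_j=b}p^{(a)}_j\Big)+O(\varepsilon).$$

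For fixed $L$, the actions are distinct with probability $1-O(1/d_g)$, and then the sum equals $\Psi'(a)$. For $L\asymp N$, the correct action contributes $\psi''(a)+O(1/d_g)$, and all others together contribute $O(1/L+1/d_g)$. This proves part 3.

Finally, $\Psi'\ge c$ on $[0,1]$. Part 3 and (5) then give $V\ge c$, which is the lower bound in part 1. ∎

We record three consequences of symmetry.

- The gradients of $F$ and $\dot F$ at $u$ vanish on zero-sum vectors. Thus $\phi'(1/L)=0$, $\phi'=\Psi+O(\varepsilon)$ and $|\dot\phi'(a)|\le C\varepsilon|a-1/L|$.
- A linear functional that is invariant under permutations of the indices $j\ne0$ maps a zero-sum $w$ to $w_0$ times its value at $\mathbf n$. To see this, average $w$ over those permutations.
- The difference $\partial_iF-\partial_jF$ vanishes where $p_i=p_j$. Integrating the Hessian from the point at which these two coordinates are averaged gives

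$$(p_i-p_j)(\partial_iF-\partial_jF)\ge c(p_i-p_j)^2.\tag{6}$$

## Appendix B. Attention follows the minimizer

Let $G(\delta)=\partial\mathcal L/\partial f(\delta)$ and $G_0=G(0)$.

**Lemma B.1.** *In both regimes there is a constant $\lambda>0$ such that, at all times,*

$$\|\nabla_{q,k}\mathcal L\|^2\ge\lambda\|G\|^2,\qquad\frac d{d\tau}\|q\|^2=-2Nd_g\,f\cdot G,\qquad\|f\|_2\le C(1+\|q\|^2).$$

*In regime P, also $\|f\|_\infty\le C\|q\|$ whenever $\|q\|^2\le m$.*

*Proof.* Put $\hat G(\omega)=\sum_\delta G(\delta)e^{i\omega\delta}$ and $\Gamma_n=d_h^{-1/2}e^{-i\omega_nL}\hat G(\omega_n)$. The gradients with respect to $q_n$ and $k_n$ are $k_n\Gamma_n$ and $q_n\bar\Gamma_n$. This gives the second identity and shows that $|k_n|^2-|q_n|^2$ is conserved. In both regimes the conserved value is bounded away from zero, so

$$\|\nabla_{q,k}\mathcal L\|^2=\sum_n(|q_n|^2+|k_n|^2)|\Gamma_n|^2\ge\frac cm\sum_n|\hat G(\omega_n)|^2.$$

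Note that $|\hat G(-\omega)|=|\hat G(\omega)|$. In regime F, a nonzero $\hat G$ has at most $2L-2$ zeros on the circle, so the last sum is positive definite in $G$.

In regime P, the intervals $[\omega_{n+1},\omega_n]$ cover $[\pi,2\pi]$ and have length at most $\Delta=2\pi\log\theta/m\le1/(2L)$. In $L^2[\pi,2\pi]$ we have $\|\hat G\|=\sqrt\pi\|G\|$ and $\|\hat G'\|\le L\sqrt\pi\|G\|$. The step function with value $\hat G(\omega_n)$ on the $n$th interval differs from $\hat G$ by at most $\Delta\|\hat G'\|\le\|\hat G\|/2$. Hence $\Delta\sum_n|\hat G(\omega_n)|^2\ge\pi\|G\|^2/4$, as required.

Cauchy–Schwarz gives $\|f\|_\infty\le\|q\|\|k\|/\sqrt{d_h}$. With the conservation law, this proves the last claim, and also the bound on $\|f\|_2$ in regime F.

For regime P we use the large sieve [15]. It states that, if real numbers $x_n$ are $\Delta'$-separated modulo $1$, then over any $H$ consecutive integers $\delta$,

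$$\sum_\delta\Big|\sum_nw_ne^{2\pi ix_n\delta}\Big|^2\le(H+1/\Delta')\sum_n|w_n|^2.$$

The numbers $\omega_n/2\pi$ are $c/m$-separated. So $\|f\|_2^2\le C\sum_n|q_n|^2|k_n|^2\le C\|q\|^2(1+\|q\|^2)$. ∎

**The excess loss.** Let $\ell(p)=F(p)-Dp_0$. By strict convexity and symmetry, its minimizer on the simplex is $p^{(a)}$ for a unique $a=a(\tau)$. We have $\phi'(a)=D$ if $0<a<1$, and always $a\le1/L+C|D|$. Define

$$e=\pi_t-p^{(a)},\qquad\mathcal E=\langle\ell(\pi_t)\rangle-\ell(p^{(a)}).$$

Lemma A.2 gives $\mathcal E\ge c\langle\|e\|^2\rangle\ge c(A-a)^2$. If $0<a<1$, also $\mathcal E\le C\langle\|e\|^2\rangle$.

By the envelope theorem,

$$\dot{\mathcal E}=-Nd_g\|\nabla_{q,k}\mathcal L\|^2+\dot D\,(a-A)+\langle\dot F(\pi_t)\rangle-\dot F(p^{(a)}).$$

By symmetry and Lemma A.2, the last two terms together equal $\dot\phi'(a)(A-a)+O(\varepsilon\mathcal E)$. With $B=\dot D-\dot\phi'(a)$, we obtain

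$$\dot{\mathcal E}\le-Nd_g\|\nabla_{q,k}\mathcal L\|^2+B(a-A)+C\varepsilon\mathcal E.\tag{7}$$

Equation (3) gives the first relation below, and differentiating $\phi'(a)=D$ gives the second:

$$|B-A|+|\dot D-A|\le C\varepsilon(A+a+1/L+\mathcal E),\qquad\dot a=B/\phi''(a)\quad(0<a<1).\tag{8}$$

**The gradient at the correct offset.** For a row $p=\pi_t$, the derivative of $\ell$ with respect to the score of the correct position is

$$\gamma=p_0\nabla\ell(p)[\mathbf 1_0-p]=p_0\big((1-a)\nabla\ell(p)[\mathbf n]-\nabla\ell(p)[e]\big).$$

Thus $G_0=\langle\gamma\rangle$. If $0<a<1$, Taylor expansion at $p^{(a)}$ and symmetry give

$$\nabla\ell(p)[\mathbf n]=\phi''(a)e_0+O(\|e\|^2),\qquad\nabla\ell(p)[e]\asymp\|e\|^2.$$

Therefore

$$\gamma=p_0\big((1-a)\phi''(a)e_0+O(\|e\|^2)\big).\tag{9}$$

Insert $p_0=a+e_0$ and average. For any constant $c_1>0$ and $0<a\le1-c_1$, this yields

$$a|A-a|\le C\big(|G_0|+\langle e_0^2\rangle+\langle p_0\|e\|^2\rangle\big).\tag{10}$$

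Near saturation, the positive term $\nabla\ell(p)[e]$ dominates the Taylor remainder. Put $\varsigma=(1-a)\phi''(a)$ if $a<1$, and $\varsigma=D-\phi'(1)$ if $a=1$. In both cases $\varsigma\asymp|D-\phi'(1)|$. For a small enough constant $c_1\le1/4$, which we now fix,

$$-\gamma\ge p_0\big(-\varsigma e_0+c\|e\|^2\big)\qquad(a\ge1-c_1).\tag{11}$$

For $a=1$, this follows from $\nabla\ell(p)[e]\ge\nabla\ell(p^{(1)})[e]+c\|e\|^2$.

**Lemma B.2.** *There are constants $c_*,C_*>0$ with the following property. Suppose that $a(\tau_0)=a_0\in[1/(2L),1)$ and*

$$\mathcal E_1:=C_*a_0^{-C_*}\big(\mathcal E(\tau_0)+N^{-4/3}\log N\big)\le c_*a_0^2.$$

*Then $\mathcal E\le\mathcal E_1$ for the rest of the window. The value $a$ increases until it reaches $1$ and then stays there. While $a<1$,*

$$\dot a=\frac a{\Psi'(a)}\Big(1+O\big(\varepsilon+\sqrt{\mathcal E}/a\big)\Big).\tag{12}$$

*Proof.* Consider the times up to the first violation of $\mathcal E\le2c_*a^2$. For small $c_*$ we have $|A-a|\le a/4$, and (8) gives $a/2\le B\le2a$ together with (12). Thus $a$ grows exponentially until it reaches $1$. It stays there because $D-\phi'(1)$ then grows at rate $B$. Since $\dot X=A$, the interval considered has length at most $C+C\log(1/a_0)$.

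For $a\le1-c_1$, Lemma B.1, (7) and (10) give

$$\dot{\mathcal E}\le-\lambda Nd_gG_0^2+C|G_0|+C\mathcal E\le C\mathcal E+CN^{-2}.$$

For $a\ge1-c_1$, put $y=-e_0$ and $\chi=N^{-2/3}$. Since $p_0=a-y$, (11) implies

$$a(\varsigma+\chi)y\le-\gamma+\varsigma y^2+(a\chi y-cp_0y^2).$$

If $y\le1/2$, then $p_0\ge1/4$ and the last bracket is at most $C\chi^2$. Otherwise it is at most $2\chi y^2$. Divide by $\varsigma+\chi$ and average to get

$$a(a-A)\le\frac{|G_0|+C\chi^2}{\varsigma+\chi}+C\mathcal E.$$

Inserting this in (7) and maximizing over $|G_0|$ yields

$$\dot{\mathcal E}\le C\mathcal E+\frac C{N^2(\varsigma+\chi)^2}+\frac{C\chi^2}{\varsigma+\chi}.$$

In this range $D-\phi'(1)$ is bounded and increases at rate at least $1/4$. The last two terms therefore integrate to

$$O\big(N^{-2}\chi^{-1}+\chi^2\log N\big)=O(N^{-4/3}\log N).$$

Grönwall's inequality gives $\mathcal E\le\mathcal E_1\le c_*a^2$ for a suitable $C_*$. So no violation occurs. ∎

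## Appendix C. Proof of Theorem 1

We condition on $|D(0)|\le K_0/N$. This event has probability arbitrarily close to one when $K_0$ is large. Constants in this appendix may depend on $K_0$.

We need two bounds on the growth of the queries. View $f$ as the vector of scores in row $p$. The softmax derivative gives $f\cdot G=\langle\operatorname{Cov}_p(f,\nabla\ell)\rangle$. The scores are ordered like the $p_j$, and $|f_i-f_j|\ge|p_i-p_j|$. So (6) implies

$$f\cdot G\ge c\Big\langle\sum_{i,j}p_ip_j(p_i-p_j)^2\Big\rangle-2|D|A\|f\|_\infty.\tag{13}$$

Next, let $\tilde p$ be the row conditioned on $j\ne0$. Let $\mathrm{KL}$ be its relative entropy with respect to the uniform law on those $L-1$ positions. Put

$$\Lambda=f(0)-\mathbb E_{\tilde p}f=\log\frac{(L-1)p_0}{1-p_0}-\mathrm{KL}.$$

The law of total covariance gives

$$\operatorname{Cov}_p(f,\nabla\ell)=(1-p_0)\operatorname{Cov}_{\tilde p}(f,\nabla F)+\Lambda\gamma.$$

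The first term is nonnegative by (6). Hence

$$\frac d{d\tau}\|q\|^2\le-2Nd_g\langle\Lambda\gamma\rangle.\tag{14}$$

### C.1 Fixed length

For $\tau\le N^{-3/2}$ we have $|D|\le C/N$. Lemma B.1 and (13) give $\frac d{d\tau}\|q\|^2\le CN(1+\|q\|^2)$. So $q$ and $f$ remain bounded on this interval, and all $\pi_{tj}\ge c$.

Integrating (7) gives $\lambda Nd_g\int_0^{N^{-3/2}}\|G\|^2\le C$. Hence $\|G\|^2=O(N^{-1/2})$ at some time $\tau_0\le N^{-3/2}$. At that time, (13) forces $\pi_t=u+o(1)$ in every row. Also $a=1/L+o(1)$, and so $\mathcal E=o(1)$.

Lemma B.2 now applies with $\mathcal E_1=o(1)$. Integrating (12) shows that $a(\tau)-\mathcal A(\tau-\tau_*)\to0$ uniformly, and $A=a+o(1)$. Before saturation, $R=D+o(1)=\Psi(a)+o(1)$. Afterwards, $R=X+o(1)$ and $\dot X=1-o(1)$. In particular the window contains $\tau_*+T$. The claim for $S$ is in Lemma A.1.

### C.2 Proportional limit

Lemma B.2 loses a power of $1/a_0$, so it cannot be started at $a_0\asymp1/L$. We first reach $a=L^{-\kappa}$, for a small constant $\kappa>0$, using the function

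$$\mathcal W=\mathcal E+\frac{C_1\|q\|^2}{Nd_g}.$$

The constant $C_1$ is fixed in Step 3. Lemma B.1, (7) and (14) give

$$\dot{\mathcal W}\le-\lambda Nd_gG_0^2+B(a-A)-2C_1\langle\Lambda\gamma\rangle+C\varepsilon\mathcal E.\tag{15}$$

Write $\hat a=La$ and $\hat A=LA$. Let $\tau_1$ be the first time at which $\hat a=K$, where $K$ is a large constant. Constants written $c$ or $C$ do not depend on $K$. Terms written $O(\cdot)$ or $o(1)$ may depend on it.

**Step 1: leaving the plateau.** Before $\tau_1$ we have $D\le CK/L$. As long as $\|q\|$ stays below any fixed bound, all $\pi_{tj}$ are of order $1/L$, and (3) gives $\dot D=A(1+o(1))>0$. Lemma B.1 and (13) then yield

$$\frac d{d\tau}\sqrt{1+\|q\|^2}\le CL^2|D|\dot D.$$

Here $C$ does not depend on the assumed bound. Integration gives $\|q\|\le C(1+L^2D^2)$. By continuity, $\|q\|=O(1)$ up to $\tau_1$. Hence $\dot D$ is of order $1/L$, and $\tau_1=O(1)$.

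Let $\tau_0$ be the first time with $D\ge0$. Then $D(\tau_0)\le C/L$, so $\|q\|\le C$ and $\|f\|_2\le C$ at that time. Both $\pi_t$ and $p^{(a)}$ are then within $C/L$ of $u$. Thus $L^2\mathcal W(\tau_0)\le C$.

**Step 2: the interval $[\tau_0,\tau_1]$.** Here $\hat a\ge1$ and $\|f\|_2=O(1)$. Every softmax denominator is $L+O(\sqrt L)$. In every row, therefore,

$$Lp_0=\hat A+o(1),\qquad\Lambda=\log\hat A+o(1),\qquad\|e\|^2=O(L^{-2}).$$

Put $U=v\hat A(\hat A-\hat a)$. Equations (8) and (9) give

$$L^2\gamma=U+o(1),\qquad L^2B(a-A)=-U/v+o(1),\qquad d\hat a/d\tau=\hat A/v+o(1).$$

So (15) becomes

$$L^2\dot{\mathcal W}\le-cU^2-U\big(1/v+2C_1\log\hat A\big)+o(1).$$

If the bracket is negative, then $\hat A<1\le\hat a$. In that case $U<0$ and both main terms are nonpositive. Otherwise $\hat A\ge c$, and maximizing over $U$ bounds their sum by $C(1+\log^2\hat A)\le C\hat A$.

In both cases $L^2\dot{\mathcal W}\le C\,d\hat a/d\tau+o(1)$. Hence $L^2\mathcal W(\tau_1)\le CK$.

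**Step 3: from $\hat a=K$ to $a=L^{-\kappa}$.** We claim that throughout this stage

$$L^2\mathcal W\le C_2(K+\log^3\hat a),\tag{16}$$

with $C_2$ independent of $K$. Assume (16) up to the current time. Given $C_2$, take $K$ so large that (16) implies $\mathcal E\le c_*a^2$ whenever $\hat a\ge K$. As in Lemma B.2, we then have $|A-a|\le a/4$, $B\asymp a$ and (12). In particular $\hat a$ increases, with $d\tau\le C\,d\log\hat a$.

Let $\tilde O$ hide powers of $\log L$. By (16) and Lemma B.1,

$$\|f\|_2=\tilde O(1),\qquad\langle\|e\|^2\rangle=\tilde O(L^{-2}),\qquad\max_t\|e\|^2=\tilde O(L^{-1}).$$

Call an offset $\delta\ne0$ *exceptional* if $|f(\delta)|>1$. There are $\tilde O(1)$ such offsets. Since $p_0\le1/2$, their total $\tilde p$-mass in a row is

$$\mathfrak m=\tilde O(\|e\|+1/L)=\tilde O(L^{-1/2}).$$

The sum of $e^f$ over the other nonzero offsets of the row is $L+\tilde O(\sqrt L)$. Thus $p_0/(1-p_0)=e^{f(0)}L^{-1}(1+o(1))$ uniformly in the row. It follows that $p_0=A(1+o(1))$, and so $|e_0|\le a/2$ in every row.

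The exceptional offsets contribute at most $\mathfrak m\log L$ to $\mathrm{KL}$. Conditioned on the other offsets, $\tilde p$ has $\chi^2$-divergence $O(\|f\|_2^2/L)$ from uniform, and these offsets number $L-\tilde O(1)$. They therefore contribute at most $\tilde O(1/L)$. Hence

$$\langle\mathrm{KL}^2\rangle=\tilde O(L^{-2}).$$

Let $\Lambda_*=\log\frac{(L-1)a}{1-a}$, so that $0\le\Lambda_*\le C\log\hat a$. The mean value theorem gives $\Lambda-\Lambda_*=\vartheta e_0/a-\mathrm{KL}$, with $c\le\vartheta\le C$. Multiply by (9), use $p_0\asymp a$, and apply Young's inequality:

$$(\Lambda-\Lambda_*)\gamma\ge ce_0^2-Ca^2\mathrm{KL}^2-C\|e\|^4.$$

Equation (10) gives

$$B(a-A)\le C\big(|G_0|+\langle e_0^2\rangle+a\mathcal E\big).$$

The constants in these two inequalities do not depend on $C_1$, $C_2$ or $K$. Choose $C_1$ so that the terms in $\langle e_0^2\rangle$ have a nonpositive sum in (15). Then

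$$\dot{\mathcal W}\le-\lambda Nd_gG_0^2+C|G_0|\log\hat a+\tilde O\big((a+\varepsilon)L^{-2}\big)\le CL^{-2}\log^2\hat a.$$

Integrating from $\tau_1$ gives $L^2\mathcal W\le CK+C\log^3\hat a$, with $C$ independent of $C_2$ and $K$. Taking $C_2>C$ proves (16) by continuity.

**Step 4: the transition.** When $a=L^{-\kappa}$, (16) gives $\mathcal E=\tilde O(L^{-2})$. Choose $\kappa<\min\{1/(12C_*),1/4\}$. Lemma B.2 then shows that, for the rest of the window,

$$\mathcal E\le L^{-5/4},\qquad\max_t\|e\|^2=O(L^{-1/4}).\tag{17}$$

Let $\tau_*$ be the first time with $a=1$. We integrate (12) with respect to $d\log a$. In Step 3 its relative error is

$$O\Big(\varepsilon+(K+\log^3\hat a)^{1/2}/\hat a\Big),$$

which has a bounded integral. In Step 4 the relative error is a negative power of $L$, so its integral is $o(1)$. Therefore

$$\tau_*=\tau_1+\int_{K/L}^1\frac{\psi''(y)}y\,dy+O(1)=v\log L+O(1).$$

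Moreover, $\tau_*-\tau=\int_{a(\tau)}^1\psi''(y)\,dy/y+o(1)$ uniformly while $L^{-\kappa}\le a<1$. Together with (17), this proves the convergence of $A$ in Step 4. At earlier times, $A$, $R$, $\mathcal A$ and $\mathcal R$ are all $o(1)$. The remaining claims for $R$ and $S$ follow as in C.1. ∎

## Appendix D. Proof of Proposition 2

Appendix A and equations (7) and (8) use no assumption on the head. Put $Z=\mathcal E+D^2+L^{-2}$. Then $a$, $A$, $|B|$ and $|\dot D|$ are all at most $C\sqrt Z$. So (7) gives $\dot Z\le CZ$.

Since $\nabla\ell(u)[w]=-Dw_0$ for zero-sum $w$, Lemma A.2 gives

$$\mathcal E(0)\le C\big(\langle\|\pi_t-u\|^2\rangle+D(0)^2\big)\le CL^{-1/2}.$$

Hence $A\le Ce^{C\tau}L^{-1/4}$ in the window. For small $c_0$, this is at most $L^{-1/8}$ when $\tau\le c_0\log L$. On that interval $X=o(1)$, so the window does not end earlier. This proves part 1.

For part 2, (7) and (8) give $\dot{\mathcal E}\le Aa+C\varepsilon$. Since $a\le CX+C\varepsilon$ and $\dot X=A$, integration yields $\mathcal E\le CX^2+o(1)$. Therefore $A\le a+C\sqrt{\mathcal E}\le CR+o(1)$. ∎

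## Appendix E. Proof of Theorem 3

At time $\tau_*+x$, Appendix C gives $a=\mathcal A(x)+o(1)$, where $\mathcal A(x)>0$. It also gives $X=\mathcal R(x)+o(1)$ and $\max_t\|e\|=o(1)$. The logits at step $t$, in the true state $s=s_{t-1}$, are

$$z=\pi_{tt}M_{g_ts}+\sum_{j\ne t}\pi_{tj}M_{g_js}.$$

If $x\ge0$, then $\pi_{tt}=1-o(1)$. The second term is then $o(1)$ in the maximum norm, for every prompt and every step.

If $x<0$, we are in regime P, and (17) gives $\sum_{j\ne t}\pi_{tj}^2=O(L^{-1/4})$. Given the weights and $s$, the second term is a sum of independent vectors with mean $(1-\pi_{tt})\bar M_s$. Hoeffding's inequality at initialization and Lemma A.1 give $\max_s\|\bar M_s\|_\infty=o(1)$. Hoeffding's inequality over the actions, with a union bound over coordinates, shows that the second term is again $o(1)$ with probability tending to one. This holds uniformly in $t$.

In both cases, Lemma A.1 yields

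$$z=\mathcal A(x)\big(M_{g_ts}(0)+\mathcal R(x)\mathbf 1_{s_t}\big)+o(1)$$

in the maximum norm.

For any fixed $\epsilon>0$, the probability that all off-target entries of a given initial column lie below $\xi_+-\epsilon$ is exponentially small in $N$. So the largest off-target entry is $\xi_++o(1)$ in all columns simultaneously. Put $\xi_t=M_{g_ts_{t-1}}(0)(s_t)$. Since $\nu$ has no atoms, outside an event of probability $o(1)$,

$$\text{step }t\text{ is correct}\iff\xi_t+\mathcal R(x)>\xi_+.\tag{18}$$

Take any fixed number of steps from two independent prompts. Their actions are distinct with probability tending to one. Given distinct actions, the corresponding $\xi_t$ are i.i.d. with law $\nu$. Hence the first two moments of $\rho_N$, over the initialization, tend to $\rho(x)$ and $\rho(x)^2$. This proves part 1.

The same argument shows that, for fixed $J$, the fraction of prompts whose first $J$ steps are correct tends to $\rho(x)^J$ in probability. A greedy chain is correct exactly when all its teacher-forced predictions are correct. Taking $J=L$ proves part 2 in regime F. In regime P, $x<x_c$ implies $\rho(x)<1$, and letting $J\to\infty$ gives $P_N\to0$.

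Finally, if $x>x_c$, then $\mathcal R(x)=\psi'(1)+x>\xi_+-\xi_-$. The inequality in (18) then holds with a fixed positive margin in every column. For $x\ge0$ the expansion of $z$ is uniform over prompts and steps, so every generated chain is correct. ∎
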